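# A short proof of the Bux–Charney–Vogtmann dimension formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P\Sigma(n,k)\le \mathrm{Out}(F_n)$ be the subgroup fixing the conjugacy classes of $k\ge1$ basis elements. Bux, Charney and Vogtmann proved that its virtual cohomological dimension is $2n-k-2$. We give a one-page algebraic proof: a central extension of $P\Sigma(n,k)$ by $\mathbb Z^k$ embeds in $\mathrm{Aut}(F_n)$, with the same $n$. We also include full proofs of their applications to right-angled Artin groups defined by trees and by graphs without triangles or squares.

## 1. Introduction

Let $F_n$ be free on $x_1,\dots,x_n$, where $n\ge2$. Let $P\Sigma(n,k)$ be the subgroup of $\mathrm{Out}(F_n)$ fixing the conjugacy class of each of $x_1,\dots,x_k$.

**Theorem A** (Bux–Charney–Vogtmann [BCV]). *For $1\le k\le n$,*
$$\operatorname{vcd}P\Sigma(n,k)=2n-k-2 .$$

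### Previous proofs

The lower bound comes from an evident abelian subgroup. Culler and Vogtmann [CV] showed that $\operatorname{vcd}\mathrm{Out}(F_n)=2n-3$, so the inclusion into $\mathrm{Out}(F_n)$ gives an upper bound independent of $k$. The difficulty is to improve that bound by $k-1$. Collins [Co] did this for $k=n$. The general case has been proved in two ways.

* Bux, Charney and Vogtmann start from the contractibility of the minimal subcomplexes $K_W$ of the spine of Outer space. They lower the dimension by two equivariant deformation retractions. The second requires Morse theory and an induction on complexes of ideal edges. Meucci [Me] follows this approach for general systems of free factors.
* Day, Sale and Wade [DSW] obtain Theorem A as a case of a formula for Fouxe-Rabinovitch groups. Theirs is the simplest earlier proof I know. It uses the contractibility of the Guirardel–Levitt relative Outer space [GL], the identification of simplex stabilizers with groups of twists, a valence count, and a dimension bound for non-proper actions.

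### What is new

The statement is known, and the contribution is the proof. It uses no complex for $P\Sigma(n,k)$ to act on. Adjoin stable letters that make $x_1,\dots,x_k$ conjugate to one another. The resulting HNN extension is *again free of rank $n$*. Every element of $P\Sigma(n,k)$ extends to it, and the choices in doing so form a central $\mathbb Z^k$. Hence
$$\operatorname{vcd}P\Sigma(n,k)+k\ \le\ \operatorname{vcd}\mathrm{Aut}(F_n)\ \le\ 2n-2 .$$

Extending automorphisms of a vertex group, with Dehn twists as the ambiguity, is a standard construction; see Levitt [Le] and Rodenhausen–Wade [RW, Theorem 3.8]. Jensen and Wahl [JW] studied a closely related central extension by $\mathbb Z^k$ and embedded it in $\mathrm{Aut}(F_{n+2k})$ (in our notation). The observation I have not found in the literature is that the rank can be kept equal to $n$, and that this alone gives the sharp bound. The geometric proofs also provide actions on contractible complexes, which ours does not.

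### Results used

We use the Lyndon–Hochschild–Serre spectral sequence and the following textbook facts [Br, Chapters VII and VIII].

* Cohomological dimension does not increase on passing to a subgroup, it is subadditive in extensions, and $\operatorname{cd}\mathbb Z^r=r$.
* (Serre) If $G$ is virtually torsion-free, every torsion-free subgroup of $G$ has cohomological dimension at most $\operatorname{vcd}G$.

Apart from elementary group theory, the only other input to Theorem A is the classical value for the full group.

**Fact** ([BT], [CV]). *For $n\ge2$, the group $\mathrm{Out}(F_n)$ is virtually torsion-free and has vcd $2n-3$.*

The kernel of $\mathrm{Aut}(F_n)\to\mathrm{Out}(F_n)$ is free. So $\mathrm{Aut}(F_n)$ is also virtually torsion-free, and
$$\operatorname{vcd}\mathrm{Aut}(F_n)\le 2n-2. \tag{1}$$

This is less input than either earlier proof needs. Each uses a generalization of the contractibility of Outer space, whereas we use only the numerical consequence of the original case.

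## 2. Proof of Theorem A

**Lemma 1.** *There is a central extension*
$$1\longrightarrow\mathbb Z^k\longrightarrow E\overset{r}{\longrightarrow}P\Sigma(n,k)\longrightarrow1$$
*in which $E$ is isomorphic to a subgroup of $\mathrm{Aut}(F_n)$.*

*Proof.* Write $F=F_n$ and form the HNN extension
$$H=\langle\, F,\ t_2,\dots,t_k \mid t_ix_1t_i^{-1}=x_i\ \ (2\le i\le k)\,\rangle .$$
It contains $F$. Eliminating $x_2,\dots,x_k$ shows that $H$ is free on the $n$ elements $x_1,t_2,\dots,t_k,x_{k+1},\dots,x_n$. Define the subgroup
$$E=\{\Phi\in\mathrm{Aut}(H)\ :\ \Phi(x_1)=x_1,\ \ \Phi(F)=F,\ \ \Phi(Ft_i)=Ft_i\ \ (2\le i\le k)\}.$$
If $\Phi\in E$, then $\Phi(t_i)=g_it_i$ with $g_i\in F$, and therefore
$$\Phi(x_i)=g_ix_ig_i^{-1}. \tag{2}$$
So restriction to $F$ defines a homomorphism $r\colon E\to P\Sigma(n,k)$.

*The map $r$ is onto.* Every element of $P\Sigma(n,k)$ has a representative $\varphi$ with $\varphi(x_1)=x_1$ and $\varphi(x_i)=g_ix_ig_i^{-1}$ for $2\le i\le k$. Extend $\varphi$ to $H$ by $t_i\mapsto g_it_i$. This respects the relations. The extension is invertible: its inverse is $\varphi^{-1}$ on $F$ and sends $t_i$ to $\varphi^{-1}(g_i)^{-1}t_i$. So it lies in $E$.

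*The kernel is a central $\mathbb Z^k$.* Let $\tau_1$ be conjugation of $H$ by $x_1$. For $2\le i\le k$, let $\tau_i$ send $t_i$ to $t_ix_1$, and fix $F$ pointwise and the other stable letters. Since $t_ix_1=x_it_i$, all of $\tau_1,\dots,\tau_k$ lie in $E$, and they lie in $\ker r$.

Each $\Phi\in E$ commutes with $\tau_1$ because it fixes $x_1$. For $i\ge2$, both $\Phi\tau_i$ and $\tau_i\Phi$ send $t_i$ to $g_it_ix_1$, and both agree with $\Phi$ on $F$ and on the other stable letters. So every $\tau_i$ is central in $E$.

Suppose $\tau_1^{m_1}\cdots\tau_k^{m_k}=1$. Restricting to $F$ gives $m_1=0$, and then evaluating at $t_i$ gives $m_i=0$. So the $\tau_i$ generate a copy of $\mathbb Z^k$.

Finally, let $\Phi\in\ker r$. The centralizer of $x_i$ in $F$ is $\langle x_i\rangle$. As $\Phi|_F$ is inner and fixes $x_1$, it is conjugation by a power of $x_1$. After multiplying by a power of $\tau_1$, we may assume $\Phi|_F=\mathrm{id}$. Then (2) gives $g_i=x_i^{m_i}$ for some $m_i$. Thus $\Phi(t_i)=t_ix_1^{m_i}$ and $\Phi=\tau_2^{m_2}\cdots\tau_k^{m_k}$. ∎

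The next lemma is standard.

**Lemma 2.** *If $1\to\mathbb Z^k\to\tilde Q\to Q\to1$ is a central extension and $d=\operatorname{cd}Q$ is finite, then $\operatorname{cd}\tilde Q\ge d+k$.*

*Proof.* Choose a $Q$-module $M$ with $H^d(Q;M)\ne0$. The subgroup $\mathbb Z^k$ is central and acts trivially on $M$, so $H^k(\mathbb Z^k;M)\cong M$ as $Q$-modules. The spectral sequence $H^p(Q;H^q(\mathbb Z^k;M))\Rightarrow H^{p+q}(\tilde Q;M)$ vanishes when $p>d$ or $q>k$. Its corner term therefore gives $H^{d+k}(\tilde Q;M)\cong H^d(Q;M)\neq0$. ∎

**Proof of Theorem A.** By the Fact, $P\Sigma(n,k)$ has a torsion-free subgroup $Q$ of finite index, and $\operatorname{cd}Q$ is finite. The group $r^{-1}(Q)$ is torsion-free, since $\mathbb Z^k$ and $Q$ are. It embeds in $\mathrm{Aut}(F_n)$ by Lemma 1. Lemma 2, Serre's theorem and (1) give
$$\operatorname{cd}Q+k\ \le\ \operatorname{cd}r^{-1}(Q)\ \le\ 2n-2 .$$

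For the lower bound we use the same subgroup as [BCV]. The automorphisms
$$x_1\mapsto x_1,\qquad x_i\mapsto x_1^{a_i}x_ix_1^{b_i}\quad(2\le i\le n),\qquad\text{where } b_i=-a_i \text{ for } i\le k,$$
form a free abelian group of rank $2n-k-1$. The inner ones among them are the conjugations by powers of $x_1$. So $P\Sigma(n,k)$ contains $\mathbb Z^{2n-k-2}$. ∎

## 3. The applications to right-angled Artin groups

The proof of the main theorem is complete. We now derive the other two theorems stated in the introduction of [BCV]. The strategy here is theirs, and uses the projection homomorphisms of Charney, Crisp and Vogtmann [CCV]. We prove directly what is needed about those homomorphisms, so no lemma of either paper is assumed.

For a finite simplicial graph $\Gamma$, the group $A=A_\Gamma$ is generated by the vertices, subject to the relations that adjacent vertices commute. Let $\Gamma$ have $e$ edges, $\ell$ leaves, Euler characteristic $\chi$, and $\pi$ blocks. A *block* is a maximal connected subgraph with no cut vertex of its own. In a tree the blocks are the edges.

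**Theorem B** ([BCV]). *Let $\Gamma$ be connected, with no triangles or squares, and not the star of a vertex.*

1. *If $\Gamma$ is a tree, then $\operatorname{vcd}\mathrm{Out}(A)=e+2\ell-3$.*
2. *Otherwise, $\ \pi+2\ell-1\le\operatorname{vcd}\mathrm{Out}(A)\le\pi+2\ell-1-2\chi$.*

The exclusion of stars is a standing assumption in [BCV]. We treat them in the final remark.

### Preliminaries

Let $L_v$ be the set of neighbours of a vertex $v$. We use three basic facts.

* A set $S$ of vertices generates the right-angled Artin group of the subgraph it spans, and killing the other vertices retracts $A$ onto $\langle S\rangle$. Consequently $\langle S\rangle\cap\langle S'\rangle=\langle S\cap S'\rangle$.
* (Servatius [Se]) The centralizer of $v$ is $Z(v)=\langle v\rangle\times\langle L_v\rangle$.
* (Laurence [La]) $\mathrm{Aut}(A)$ is generated by graph symmetries, inversions of a vertex, partial conjugations (which send every vertex to a conjugate of itself), and transvections $u\mapsto uw$, where $u\ne w$ and $L_u\subseteq L_w\cup\{w\}$.

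As there are no triangles, $\langle L_v\rangle$ is free on $L_v$, and
$$Z(v)\cap Z(w)=\langle v,w\rangle\cong\mathbb Z^2\qquad\text{for adjacent } v,w. \tag{3}$$

As there are also no squares, a transvection $u\mapsto uw$ exists only when $u$ is a leaf. This is our only use of the absence of squares, so the proof covers triangle-free graphs with this weaker property as well.

Let $V$ be the set of non-leaf vertices. It spans a connected subgraph with at least one edge. A *branch* at $v\in V$ is a component of $\Gamma-v$. Let $\delta_v$ be the number of branches at $v$, which is also the number of blocks containing $v$. Joining each $v\in V$ to those blocks produces a tree with $|V|+\pi$ vertices. Hence
$$\sum_{v\in V}(\delta_v-1)=\pi-1. \tag{4}$$

### The upper bound

Each of Laurence's generators permutes the conjugacy classes of the elements $v^{\pm1}$, $v\in V$. So the subgroup $G\le\mathrm{Out}(A)$ fixing all these classes has finite index.

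Fix $v\in V$, and put $n_v=|L_v|\ge2$ and $k_v=|L_v\cap V|\ge1$. An element of $G$ has a representative fixing $v$, unique up to conjugation by an element of $Z(v)$. It therefore induces an outer automorphism of $Z(v)/\langle v\rangle=\langle L_v\rangle$. Applying the retraction $A\to\langle L_v\rangle$ shows that this outer automorphism fixes the conjugacy class of each $w\in L_v\cap V$. We obtain a homomorphism
$$P\colon G\longrightarrow\prod_{v\in V}P\Sigma(n_v,k_v).$$

**Lemma 3.** $\operatorname{cd}(\ker P)\le\pi-1$.

*Proof.* Let $[\varphi]\in\ker P$. For each $v\in V$ there are $g_v\in A$ and integers $m(v,w)$ such that
$$\varphi(v)=g_vvg_v^{-1},\qquad \varphi(w)=g_v\,w\,v^{m(v,w)}g_v^{-1}\quad(w\in L_v).$$
Abelianizing shows that $m(v,w)=0$ for $w\in V$, and that the integers $m(v,w)$ with $w$ a leaf define a homomorphism $\ker P\to\mathbb Z^\ell$. Let $K$ be its kernel. It suffices to embed $K$ in $\mathbb Z^{\pi-1-\ell}$.

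If $[\varphi]\in K$, then $\varphi$ acts on $Z(v)$ as conjugation by $g_v$. This determines $g_v$ up to right multiplication by the centre $\langle v\rangle$ of $Z(v)$. For adjacent $v,w\in V$, the element $g_v^{-1}g_w$ commutes with $v$ and $w$. By (3), there are functions $a_v\colon L_v\cap V\to\mathbb Z$ with
$$g_v^{-1}g_w=v^{a_v(w)}\,w^{-a_w(v)}. \tag{5}$$
Replacing $g_v$ by $g_vv^c$ subtracts the constant $c$ from $a_v$ and leaves the other functions unchanged. Changing $\varphi$ by an inner automorphism multiplies all the $g_v$ on the left by one element, which does not affect (5). So we have a well-defined map
$$\alpha\colon K\to\bigoplus_{v\in V}\bigl(\mathbb Z^{L_v\cap V}/\text{constants}\bigr),\qquad[\varphi]\mapsto(a_v)_{v\in V}.$$

The map $\alpha$ is a homomorphism. Indeed, if $\psi$ has conjugators $h_v$, then $\varphi\psi$ has conjugators $\varphi(h_v)g_v$. Since $h_v^{-1}h_w\in Z(v)$,
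$$(\varphi(h_v)g_v)^{-1}\varphi(h_w)g_w=g_v^{-1}\varphi(h_v^{-1}h_w)\,g_w=(h_v^{-1}h_w)(g_v^{-1}g_w).$$

The map $\alpha$ is injective. If every $a_v$ is constant, we may choose the $g_v$ so that every $a_v$ is zero. By (5) and connectedness, all the $g_v$ then coincide. The groups $Z(v)$, $v\in V$, generate $A$, so $\varphi$ is inner.

It remains to bound the rank of the image. Note that $a_v(w)$ is the exponent sum of $v$ in $g_v^{-1}g_w$. Suppose $w,w'\in L_v\cap V$ lie in the same branch at $v$. They are joined by a path in $V-\{v\}$. By (5), $g_w^{-1}g_{w'}$ is a word in the vertices of that path, so $a_v(w)=a_v(w')$. Thus $a_v$ is a function on the branches at $v$ that are not single leaves. By (4), such functions modulo constants have total rank $\pi-1-\ell$. ∎

Take a torsion-free subgroup of finite index in each $P\Sigma(n_v,k_v)$, and pull their product back under $P$. By Lemma 3 and Theorem A, this finite-index subgroup of $\mathrm{Out}(A)$ has cohomological dimension at most
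$$\pi-1+\sum_{v\in V}(2n_v-k_v-2).$$
We have $\sum n_v=2e-\ell$, $\ \sum k_v=2e-2\ell$ and $|V|=e+\chi-\ell$. Therefore
$$\operatorname{vcd}\mathrm{Out}(A)\le\pi+2\ell-1-2\chi .$$
For a tree, $\pi=e$ and $\chi=1$, so the bound is $e+2\ell-3$.

### The lower bound

Fix an edge $v_0w_0$ with both ends in $V$. If $\Gamma$ is not a tree, choose it on an embedded cycle $C$. Put $\hat v_0=w_0$ and $\hat w_0=v_0$. For any other $v\in V$, let $\hat v$ be the next vertex on a shortest path from $v$ to this edge.

Call a branch *remote* if it contains neither $v_0$ nor $w_0$. The only branch at $v$ that is not remote is the one containing $\hat v$. By (4) there are $\pi-1$ remote branches, and $\ell$ of them are single leaves.

For a remote branch $B$ at $v$, let $T_B\le\mathrm{Aut}(A)$ consist of the following maps, which fix all vertices outside $B$.

* If $B$ is a single leaf $u$, take the maps $u\mapsto\hat v^{\,a}u\,\hat v^{\,b}v^c$ with $a,b,c\in\mathbb Z$.
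* Otherwise, take the maps conjugating all vertices of $B$ by one power of $\hat v$.

These are automorphisms, because $v$ is the only vertex outside $B$ adjacent to $B$, and $v$ commutes with $\hat v$. For $u\in B\cap L_v$ we have $\langle u,\hat v,v\rangle\cong F_2\times\mathbb Z$. So $T_B$ is $\mathbb Z^3$ in the first case and $\mathbb Z$ in the second, and every nontrivial element of $T_B$ moves $u$.

**Lemma 4.** *The groups $T_B$ generate their direct product $T\cong\mathbb Z^{\pi+2\ell-1}$.*

*Proof.* Let $B\ne B'$ be remote branches at $v$ and $v'$.

Suppose that $v'\in B$. The connected graph $\Gamma-B$ contains $v,v_0,w_0$ and misses $v'$, so it lies in the non-remote branch at $v'$. Hence $B'\subset B$, and $B'$ contains no neighbour of $v$. The group $T_B$ acts on $\langle B,v\rangle$ as conjugation by powers of $\hat v$. The group $T_{B'}$ preserves $\langle B,v\rangle$ and fixes all vertices outside $B$, including $\hat v$. So the two groups commute. The case $v\in B'$ is symmetric.

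Suppose instead that $v'\notin B$ and $v\notin B'$. Then $B$ is disjoint from $B'\cup\{v',\hat v'\}$. This is clear if $v=v'$. Otherwise the connected set $B'\cup\{v'\}$ lies in a branch at $v$ other than $B$, so it neither meets $B$ nor has a neighbour in $B$. Likewise $B'$ is disjoint from $B\cup\{v,\hat v\}$. So again the two groups commute.

Now consider a product of elements $\beta_B\in T_B$, not all trivial. Choose $B$ maximal under inclusion with $\beta_B\ne1$, say a branch at $v$, and choose $u\in B\cap L_v$. By the cases above, every other factor fixes $u$. So the product sends $u$ to $\beta_B(u)\ne u$.

The rank of $T$ is therefore $(\pi-1-\ell)+3\ell$. ∎

The group $T$ fixes $v_0$ and $w_0$. By (3), any inner automorphism in $T$ is conjugation by some $v_0^aw_0^b$. So the image of $T$ in $\mathrm{Out}(A)$ has rank at least $\pi+2\ell-3$. For a tree this is $e+2\ell-3$, which proves part 1 of Theorem B.

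Suppose $\Gamma$ is not a tree. For every $v$, the graph $C-v$ is connected and contains $v_0$ or $w_0$. So no remote branch meets $C$, and $T$ fixes every vertex of $C$. The other neighbour of $v_0$ on $C$ is not adjacent to $w_0$, so conjugation by $v_0^aw_0^b$ fixes it only if $b=0$. Symmetrically, $a=0$. Thus $T$ embeds in $\mathrm{Out}(A)$, which proves part 2. ∎

**Remark (stars).** If $\Gamma$ is a star with $m\ge2$ edges, then $A=\mathbb Z\times F_m$ and $\mathrm{Out}(A)\cong\mathbb Z^m\rtimes(\{\pm1\}\times\mathrm{Out}(F_m))$. The proof of Lemma 2 needs only that $Q$ act on the abelian kernel with determinant $1$, which holds here on a subgroup of finite index. Together with subadditivity, this gives $\operatorname{vcd}\mathrm{Out}(A)=m+(2m-3)=e+2\ell-3$. So the tree formula holds for every tree with at least two edges. A single edge must be excluded, since $\mathrm{GL}_2(\mathbb Z)$ has vcd $1$.
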